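# Cut points of self-affine tiles with collinear digit sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akiyama, Loridant and Thuswaldner decided which planar self-affine tiles with consecutive collinear digits and positive determinant have a cut point. We settle negative determinant, compute the Hausdorff dimension of the set of cut points of every planar tile of this type, and decide when all interior components have disk-like closures. We also extend their cut point theorem to every dimension for monotone coefficients, and treat all but finitely many characteristic polynomials in dimension three.

## 1. Introduction

Let $M$ be an expanding integer $d\times d$ matrix, $d\ge2$, with characteristic polynomial $P(x)=x^d+a_1x^{d-1}+\dots+a_d$. Put $N=|a_d|$. Let $v\in\mathbb Z^d$ be such that $v,Mv,\dots,M^{d-1}v$ are linearly independent. The tile $T$ is the set of points
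$$\pi(z)=\sum_{j\ge1}z_jM^{-j}v,\qquad z_j\in\{0,\dots,N-1\}.$$
We write $\operatorname{Cut}(T)$ for its set of cut points.

### Previous results

Let $d=2$ and $P=x^2+Ax+B$.

* Leung and Lau [LL] proved that $T$ is a topological disk if and only if $2|A|\le|B+2|$.
* For $B\ge2$, Akiyama, Loridant and Thuswaldner [ALT] proved that $T$ has a cut point if and only if $2|A|-B\ge5$, and exhibited one. For $2|A|-B\in\{3,4\}$ they showed that the closure of each interior component is a disk, extending an example of Ngai and Tang [NT]. They left $B\le-2$ untreated.

There are also results on the neighbours of planar tiles [DJN], on the interior components of a tile of Bandt and Gelbrich [AL], on algorithms for cut sets [LLST], and on three-dimensional tiles that are balls [TZ]. We know of no earlier cut point classification for $B<0$ or $d\ge3$, and no earlier determination of the size of $\operatorname{Cut}(T)$ for this family.

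### New results

Put $m=\lfloor N/2\rfloor$ and $h=\lceil N/2\rceil$. Let $G$ be the positive root of $G^2=mG+h$. This is the generalized golden ratio for $N$ digits [Ba]. It satisfies
$$h\le G\le m+1,\qquad 1<N/G<2.$$
We say that *the golden ratio criterion holds* for $P$ if $T$ is connected and has a cut point exactly when $P$ has a real root of modulus greater than $G$.

**Theorem 1 (the plane).** Let $P=x^2+Ax+B$, and put
$$\nu=\begin{cases}2|A|-|B|-4,&B>0,\\ 2|A|-|B|+2,&B<0.\end{cases}$$

(a) $T$ has a cut point if and only if $\nu\ge1$. The golden ratio criterion holds.

(b) If $\nu=1$, then $\operatorname{Cut}(T)$ is countably infinite. If $\nu\ge2$, then
$$\dim_H\operatorname{Cut}(T)=2-\frac{\log(N/\rho)}{\log\lambda}\in(1,2).$$
Here $\lambda$ is the spectral radius of $M$. If $B<0$, then $\rho=\nu$. If $B>0$, then $\rho$ is the spectral radius of the explicit graph $\mathcal G$ of Section 4.

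(c) If $B<0$, then in suitable linear coordinates $T$ is the region between the graphs of two continuous functions on a compact interval. So $T$ is contractible, and the closure of each interior component is a disk.

(d) If $B>0$ and $\nu\ge1$, then some interior component has a closure that is not simply connected.

Thus a tile with $B<0$ is either a disk or has a cut point. Together with [LL, ALT], the theorem shows that some interior component fails to have disk-like closure exactly when $B>0$ and $2|A|-B\ge5$.

The proof in [ALT] reduces to $1\le A\le B$. We treat the corresponding class in all dimensions.

**Theorem 2 (every dimension).** If $1\le a_1\le\dots\le a_d=N$, the golden ratio criterion holds. Explicitly, $T$ has a cut point if and only if either $2a_1-N\ge5$, or $2a_1-N\in\{3,4\}$ and $(-1)^dP(-G)<0$.

**Theorem 3 (dimension three).** Put $k_0=2h-m-3$ and
$$P_k=x^3-(m+3)x^2+(N+m+2-k)x-N\qquad(k\ge1).$$

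(a) The golden ratio criterion holds for every expanding cubic $P$ such that neither $P(x)$ nor $-P(-x)$ is one of the $P_k$.

(b) Let $N\ge1500$. If $P_k$ is expanding, its tile has a cut point if and only if $N/4\le k<N/3$ or $k\ge k_0-1$. For $k\le k_0$, the polynomial $P_k$ is expanding and has no real root of modulus greater than $G$.

So the criterion fails for infinitely many cubics. The only cubics we leave undecided are finitely many $P_k$ with $N<1500$.

The main new tool is Proposition 4, which restricts all cut points using a single digit identity. Such identities were used by Kirat and Lau [KL] to prove connectedness.

## 2. Locating the cut points

### Notation

An *address* of $p$ is a digit sequence $z$ with $\pi(z)=p$. We write $\sigma$ for the shift, $\prec$ for lexicographic order, and $\bar z_j=N-1-z_j$. Put $f_i(x)=M^{-1}(x+iv)$. For a word $w$ of length $n$, put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and call $T_w=f_w(T)$ a *cell of level $n$*.

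Replacing $z_j$ by $\bar z_j$ for odd $j$ shows that the tile of $-M$ is a translate of $T$. We may therefore replace $M$ by $-M$ at will.

Let $\Lambda=\mathbb Z[M]v$. The vectors $0,v,\dots,(N-1)v$ represent $\Lambda/M\Lambda$. Hence distinct words of length $n$ give distinct points $M^nf_w(0)\in\Lambda$. If $p\in T_w$, this point lies in $M^np-T$, which contains a bounded number of points of $\Lambda$. So **every point has finitely many addresses**.

A *relation* is a series $E(t)=1+\sum_{j\ge1}e_jt^j$ with integers $|e_j|\le N-1$ and $E(M^{-1})=0$. Then $E(-t)$ is a relation for $-M$. Put $P^*(t)=t^dP(1/t)$. We obtain relations as $E=P^*X$, where $X=1+x_1t+\cdots$ has bounded integer coefficients. For such a product only the bound $|e_j|\le N-1$ needs checking.

Call a relation *proper* if $-(N-2)\le e_1\le0$. Put
$$\kappa_j=\max(0,-e_j),\qquad \Sigma(E)=\{z:\ \bar\kappa\prec\sigma^nz\prec\kappa\text{ for all }n\ge0\}.$$

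Let $K_\pm=T\cap(T\pm v)$. If $z$ and $z+e$ are both digit sequences, then $\pi(z)=\pi(z+e)+v$. Hence
$$\pi(\kappa)\in K_+,\qquad\pi(\bar\kappa)\in K_-.\tag{1}$$
So if any relation exists, consecutive cells $T_i,T_{i+1}$ meet, and $T$ is connected by Hata's criterion [Ha].

If $E$ is proper, (1) stays true when the first digit of $\kappa$ is replaced by $N-2$ or $N-1$, and that of $\bar\kappa$ by $0$ or $1$. (A similar replication of contacts appears in [Es], where it is attributed to Bousch.) Thus
$$\#K_+\ge2,\qquad K_+\text{ meets }T_{N-2}\text{ and }T_{N-1},\qquad K_-\text{ meets }T_0\text{ and }T_1.\tag{2}$$

**Proposition 4.** If $E$ is a proper relation, then
$$\operatorname{Cut}(T)\subset\bigcup_w f_w\bigl(\pi(\Sigma(E))\bigr),$$
where $w$ runs over all finite words. If moreover $N=2$, then $T$ has no cut point.

*Proof.* First let $p$ be a cut point with a unique address $z$. Write $z|n=z_1\dots z_n$, and let $L_n$ and $R_n$ be the unions of the cells $T_{z_1\dots z_{n-1}i}$ over $i<z_n$ and over $i>z_n$, respectively. Each of these sets is connected or empty, and together they make up $T\setminus\{p\}$.

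A nonempty $R_n$ contains $f_{z|n}(K_+)$, and a nonempty $L_n$ contains $f_{z|n}(K_-)$. By (2), each nonempty one of $L_n,R_n$ therefore meets $L_{n+1}\cup R_{n+1}$. If $L_n\cup R_n$ lay in a single component of $T\setminus\{p\}$ for infinitely many $n$, it would follow that $T\setminus\{p\}$ is connected.

So for all $n\ge n_0$, say, $L_n$ and $R_n$ are nonempty and lie in different components. In particular $1\le z_n\le N-2$, which forces $N\ge3$. By (2), for $n\ge n_0$ the set $R_n$ meets $R_{n+1}$ and $L_n$ meets $L_{n+1}$. Hence these $R_n$ all lie in one component, and these $L_n$ all lie in another.

Let $n\ge n_0$. By (1), the point $f_{z|n}(\pi(\kappa))$ lies in $R_n$. If $\kappa=\sigma^nz$, this point is $p$. If $\kappa\prec\sigma^nz$, it lies in some $L_j$ with $j>n$. Both are impossible, so $\sigma^nz\prec\kappa$. Symmetrically $\sigma^nz\succ\bar\kappa$. Thus $\sigma^{n_0}z\in\Sigma(E)$.

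Now let $p$ be any cut point. Consecutive cells $T_{wi}$, $T_{w(i+1)}$ share at least two points. So if all the sets $T_{wi}\setminus\{p\}$ are connected, then so is $T_w\setminus\{p\}$. We can therefore choose $z$ digit by digit so that $p$ is a cut point of every $T_{z|n}$. Since $p$ has finitely many addresses, for large $n$ only $z$ begins with $z|n$. Then $\pi(\sigma^nz)$ is a cut point of $T$ with a unique address, and the first part applies. ∎

Let $\gamma$ be the periodic sequence $(m,h-1,m,h-1,\dots)$, so that $\sigma\gamma=\bar\gamma$. Put
$$\Gamma(t)=1-\sum_{j\ge1}\gamma_jt^j=\frac{1-mt-ht^2}{1-t^2}.$$
Call a relation *good* if either $|e_1|\le m-1$, or $N\ge3$, $e_1=-m$ and $(-e_1,-e_2,\dots)\preceq\gamma$.

**Corollary 5.** If there is a good relation, then $T$ has no cut point.

*Proof.* Replacing $M$ by $-M$ if necessary, we have $e_1\le0$, and $E$ is proper. By Proposition 4 we may assume $N\ge3$. Then all $\gamma_j\ge1$, so $\kappa\preceq\gamma$.

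A sequence $z\in\Sigma(E)$ would satisfy $\bar\gamma\prec\sigma^nz\prec\gamma$ for all $n$. For odd $N$ we have $\bar\gamma=\gamma$, so this is impossible. For even $N$, the digits of $z$ lie in $\{m-1,m\}$ and consecutive digits differ. Then $z$ or $\sigma z$ equals $\gamma$, a contradiction. ∎

### Cuts by hyperplanes

Suppose $\lambda>1$ is a real eigenvalue. Let $\ell$ be the linear functional with $\ell M=\lambda\ell$ and $\ell(v)=1$. Put
$$\langle z\rangle=\ell(\pi(z))=\sum_j z_j\lambda^{-j},\qquad U=\{z:\ \langle\sigma^nz\rangle<1,\ \langle\sigma^n\bar z\rangle<1\text{ for all }n\ge0\}.$$
The next lemma is the standard argument for unique expansions in a real base; compare [Ba].

**Lemma 6.** Let $z=0^ku$ with $k\ge0$ and $u\in U$. Then $y\succ z$ implies $\langle y\rangle>\langle z\rangle$, and $y\prec z$ implies $\langle y\rangle<\langle z\rangle$. The hyperplane $\ell=\langle z\rangle$ meets $T$ only in $\pi(z)$, and $T$ has points on both sides of it. If $\lambda>G$, then $\gamma\in U$.

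*Proof.* Let $y$ and $z$ first differ at place $n$. If $y_n>z_n$, then $\lambda^n(\langle y\rangle-\langle z\rangle)\ge1-\langle\sigma^nz\rangle>0$. If $y_n<z_n$, then $n>k$ and $\lambda^n(\langle z\rangle-\langle y\rangle)\ge1-\langle\sigma^n\bar z\rangle>0$.

Since $\lambda\le N$, neither $0^\infty$ nor $(N-1)^\infty$ lies in $U$, so both sides occur. Finally, if $\lambda>G$, then $\langle\bar\gamma\rangle\le\langle\gamma\rangle=1-\Gamma(1/\lambda)<1$. ∎

To prove the golden ratio criterion for a connected tile, it therefore suffices to find either a good relation or a real root of modulus greater than $G$.

## 3. Proof of Theorem 2

Write $Q=(1-t)P^*=\sum q_it^i$. Then $q_0=1$, the numbers $q_0,\dots,q_d$ are nonnegative with sum $N$, and $q_{d+1}=-N$. The series $E_0=Q/(1-t^{d+1})$ has coefficients $1,q_1,\dots,q_d,1-N,q_1,\dots$. It is a relation, so $T$ is connected.

Put $s=1/G$. We use two tests.

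* **(C)** If $Q(-s)<0$, equivalently $(-1)^dP(-G)<0$, then $P$ has a root below $-G$. So $T$ has a cut point.
* **(N)** Suppose $N\ge3$ and a relation satisfies $E(t)-\Gamma(-t)=\alpha t^r+O(t^{r+1})$ with $r\ge2$ and $(-1)^r\alpha>0$. Then $E(-t)$ is good for $-M$. So $T$ has no cut point.

**Case $a_1\le m+1$, that is, $2a_1-N\le2$.** If $a_1\le m$, then $E_0$ is good. If $a_1=m+1$ and $N\ge3$, then (N) applies to $E_0$ with $r=2$.

This leaves $a_1=N=2$, where $Q=1+t-2t^{d+1}$. For $d=2$ the tile is a disk [LL]. For $d\ge3$ we have the good relation
$$Q\cdot\Bigl(1+\frac{t^d-t}{1-t^{d+1}}\Bigr)=1-t^2+t^d-t^{d+1}+t^{d+1}\,\frac{t-t^2-t^d+t^{d+1}}{1-t^{d+1}}.$$

**Case $a_1\ge m+3$, that is, $2a_1-N\ge5$.** Here $a_{i+1}/a_i<2<G$ for $i\ge1$, so the terms $a_is^i$ decrease. Hence $P^*(-s)\le s(G-a_1+a_2s)<0$, and (C) applies.

**Case $a_1=m+2$, that is, $2a_1-N\in\{3,4\}$.** We show that (C) or (N) applies. We have $N\ge3$, $q_1=m+1$ and $q_2+\dots+q_d=h-2$. Put $\varepsilon=m+1-h\in\{0,1\}$ and
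$$W=(1+t)\Gamma(-t)=1+(m+1)t+\varepsilon(t^2+t^3+\cdots).$$
Then $W(-s)=0$. Let $r\ge2$ be the least index with $q_r\ne\varepsilon$.

Let $Y$ have $d$-periodic coefficients with $y_j=(-1)^j$ for $0\le j<d$, and put $E=QY$. For $j>d$, the equality $y_{j-d-1}=y_{j-1}$ gives $|e_j|\le2(N-q_1)\le N-1$. For $1\le j\le d$, we have $|e_j|<N$ as soon as the sum $e_j=\sum_{i\le j}q_iy_{j-i}$ has terms of both signs. The terms $i=0,1$ provide these, unless $j=d$ is odd. In that case $i=0$ and any even $i\ge2$ with $q_i>0$ provide them. So $E$ is a relation if $d$ is even, or if $q_i>0$ for some even $i\ge2$.

*(i) $r<d$ and $(-1)^r(q_r-\varepsilon)>0$.* Either $r$ is even and $q_r>0$, or $r$ is odd and $q_2=\varepsilon=1$. So $E$ is a relation. Modulo $t^d$ we have $E-\Gamma(-t)\equiv(Q-W)/(1+t)$, whose first term is $(q_r-\varepsilon)t^r$. Thus (N) applies.

*(ii) $r<d$ and $(-1)^r(q_r-\varepsilon)<0$.* We have $Q(-s)=(Q-W)(-s)=(-s)^r(q_r-\varepsilon+S)$, where
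$$S=\sum_{i=r+1}^dq_i(-s)^{i-r}-N(-s)^{d+1-r}+\frac{\varepsilon s}{1+s}.$$
From $Ns<2$, $hs\le1$ and $s\le1/2$ we get
$$-1<-(h-2)s-Ns^2\le S\le(h-2)s^2+Ns^3+s<1.$$
Thus (C) applies.

*(iii) $r\ge d$ and $d$ is odd.* Now
$$Q(-s)=(-s)^d\Bigl(q_d-\varepsilon+Ns+\frac{\varepsilon s}{1+s}\Bigr)<0,$$
because $Ns>1$. Thus (C) applies.

*(iv) $r\ge d$ and $d$ is even.* Now $E=Q/(1+t)$ is a relation, and $E-\Gamma(-t)=(Q-W)/(1+t)$. If $q_d>\varepsilon$, then (N) applies with $r=d$. If $q_d=\varepsilon$, it applies with $r=d+1$.

Otherwise $q_d=0$ and $\varepsilon=1$, which forces $m=h=d$. Then $e_d=-d$ and $e_j=(-1)^jd$ for $j>d$. Put $E'=E+t^dQ/(1-t^d)$. We find $e'_d=1-d$ and $e'_{d+1}=1$. The later coefficients are $1-2d$ at indices congruent to $1$ modulo $d$, and $1\pm d$ elsewhere. So $E'$ is a relation. Since $E'-\Gamma(-t)=(1-d)t^{d+1}+\cdots$, (N) applies. ∎

## 4. Proof of Theorem 1(a) and (b)

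We may write $P=x^2-ax+B$ with $a=|A|$. Since $M$ is expanding, $a\le N$ if $B>0$ and $a\le N-2$ if $B<0$.

**Part (a).** If $B>0$ and $a\ge1$, apply Theorem 2 to $-M$. For $d=2$, the case $2a-N\in\{3,4\}$ always falls under (iv), so it gives no cut point. If $B>0$ and $a=0$, then $P^*/(1+t^2)$ is a good relation.

If $B<0$, then
$$E=\frac{P^*}{1-t^2}=1-at-(N-1)t^2-at^3-(N-1)t^4-\cdots\tag{3}$$
is a proper relation. It is good when $a\le m-1$, that is, when $\nu\le0$. If $a\ge m$, then $P(a+1)<0$ gives a root greater than $a+1\ge G$. This proves (a).

**Part (b).** Let $\nu\ge1$. If $B>0$, then $P(2)=P(a-2)=-\nu<0$, so the roots are $\lambda>a-2$ and $\mu\in(1,2)$. If $B<0$, then $P(-2)>0$, so the roots are $\lambda>a+1$ and $-\mu$ with $\mu\in(1,2)$. In both cases $\lambda\mu=N$ and the roots are irrational.

For every relation, (1) gives $\langle\kappa\rangle\ge1$. Lemma 6 then gives $U\subset\Sigma(E)$. We shall find a proper relation for which equality holds.

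For $B<0$ take (3). Every sequence in $\Sigma(E)$ uses only the $\nu$ digits $N-1-a,\dots,a$. Every sequence of these digits lies in $U$, because $a/(\lambda-1)<1$. So $\Sigma(E)=U$ is the full shift on $\nu$ digits.

For $B>0$ put
$$c=N+1-a,\qquad b_j=N-1-jc,\qquad I=\lfloor\nu/c\rfloor,\qquad J=\lfloor(N-1)/c\rfloor.$$
Then $\nu=N-2-2c$, and $b_j>c$ exactly when $j\le I+1$. In particular $b_{I+2}\ge1$ and $J\ge I+2$. For $2\le k\le J$ we have the proper relation
$$E_k=P^*\,\frac{1-t^k}{(1-t)^2}=1-\sum_{j=1}^{k-1}b_jt^j-(b_k+1)t^k+kc\sum_{j>k}t^j.$$

Let $\Sigma'$ be the set of $z$ such that every block of length $I+1$ in $z$ or $\bar z$ is strictly smaller than $b=b_1\dots b_{I+1}$. For $E_J$, the sequence $\kappa$ begins with $b$, and its later entries are at most $c$. All digits of a sequence in $\Sigma(E_J)$ lie in $[c,b_1]$. Hence $\Sigma(E_J)\subset\Sigma'$.

Take $k=I+2$. Since $\lambda-1>a-3\ge(N-1)/2$, the equation $E_k(1/\lambda)=0$ gives
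$$1-\sum_{j=1}^{I+1}b_j\lambda^{-j}=\lambda^{-k}\Bigl(b_k+1-\frac{kc}{\lambda-1}\Bigr)>0.$$
Let $z$ attain the maximum $V$ of $\langle\cdot\rangle$ on the compact shift-invariant set $\Sigma'$. Let $i\le I+1$ be the first place with $z_i<b_i$. Then $V<1-\lambda^{-i}+\lambda^{-i}V$, so $V<1$. Thus $\Sigma'\subset U$, and $\Sigma(E_J)=\Sigma'=U$.

For both signs of $B$, Lemma 6 and Proposition 4 now give
$$\pi(U)\subset\operatorname{Cut}(T)\subset\bigcup_wf_w(\pi(U)).\tag{4}$$

*The graph $\mathcal G$.* For $B>0$, let $\mathcal G$ have vertices $0,\dots,I$. From each vertex $i$ draw

* $\nu-ic$ edges to $0$;
* one edge to $i+1$, if $i<I$;
* one further edge to $1$, if $I\ge1$.

Sequences in $U$ correspond bijectively to infinite walks from $0$. The vertex records the length of the suffix read so far that is a prefix of $b$ or of $\bar b$. There is at most one nonempty such suffix, since $b$ is strictly decreasing and omits $c=\bar b_1$. After $b_1\dots b_i$, the three kinds of edge correspond to the digits strictly between $c$ and $b_{i+1}$, the digit $b_{i+1}$, and the digit $c$. After a prefix of $\bar b$ these digits are reflected.

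For $B<0$, let $\mathcal G$ be one vertex with $\nu$ loops. In both cases let $\rho\ge\nu$ be the spectral radius of the adjacency matrix.

The graph is strongly connected and has a loop, except when $B>0$ and $\nu=c$. In that case its matrix is $\left(\begin{smallmatrix}\nu&2\\0&1\end{smallmatrix}\right)$. In every case, both the walks of length $n$ from $0$ and the closed walks of length $n$ at $0$ number $\rho^{n+o(n)}$.

If $\nu=1$, then $\mathcal G$ is a single loop or the exceptional graph just described. So $U$ is countable, and by (4) so is $\operatorname{Cut}(T)$. It contains the infinitely many points $\pi(0^k\gamma)$.

Let $\nu\ge2$. By (4), $\dim_H\operatorname{Cut}(T)=\dim_H\pi(U)$. A cell of level $n$ is covered by $O((\lambda/\mu)^n)$ squares of side $\lambda^{-n}$. Therefore
$$\dim_H\pi(U)\le1+\frac{\log(\rho/\mu)}{\log\lambda}=2-\frac{\log(N/\rho)}{\log\lambda}.\tag{5}$$

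For the reverse inequality we use the following special case of [BRS, Theorem B(2)], combined with [Ho, Lemma 5.10].

> Consider $q$ maps $(x,y)\mapsto(\alpha x+s_i,\beta y+t_i)$ with algebraic parameters, $0<\alpha,\beta<1$, and $q\beta\le1<q\alpha$. Suppose that in each coordinate distinct words of equal length give distinct maps. Then the attractor has Hausdorff dimension $1+\log(q\alpha)/\log(1/\beta)$.

Let $n$ be even, and take the $q$ maps $f_w$ given by the closed walks of length $n$ at $0$. Their attractor lies in $\pi(U)$. In eigencoordinates with $v=(1,1)$ they have the stated form, with $\alpha=\mu^{-n}$ and $\beta=\lambda^{-n}$. The hypotheses hold:

* The eigenvalues are irrational, so each coordinate is injective on $\Lambda$. Hence distinct words give distinct maps in each coordinate.
* We have $q\ge2^n>\mu^n$.
* By Lemma 6, the self-similar set in the coordinate $\ell$ has disjoint pieces. Hence $q\le\lambda^n$.

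Letting $n\to\infty$ gives equality in (5). It also gives $\mu<\rho\le\lambda<N$, so the dimension lies in $(1,2)$. ∎

For example, $P=x^2-2x-4$ gives $\dim_H\operatorname{Cut}(T)=2-\log2/\log(1+\sqrt5)\approx1.41$.

## 5. Proof of Theorem 1(c) and (d)

**Part (c).** Let $P=x^2-ax-N$ with $0\le a\le N-2$. Its roots are $\lambda=a+\mu$ and $-\mu<-1$. We have $\ell(T)=[0,\eta]$, where $\eta=(N-1)/(\lambda-1)$. From $\lambda\mu=N$ we get $\mu<\eta\le\mu+1$.

*Step 1: $\ell(K_+)\supset[1,\eta]$.* Put $u=(M-a)v$, so that $Mv=u+av$ and $Mu=Nv$. For the six vectors $\pm v,\pm u,\pm(u-v)$ define intervals
$$H_v=[1,\eta],\qquad H_u=[\mu,\eta],\qquad H_{u-v}=[\eta-1,\mu],\qquad H_{-s}=\eta-H_s.$$
Comparing endpoints, and using $\lambda\eta=N-1+\eta$, gives
$$\begin{aligned}
\lambda H_v&=\bigcup_{i=a}^{N-1}(i+H_u)\cup\bigcup_{i=a+1}^{N-1}(i+H_{u-v}),\\
\lambda H_u&=N-1+H_v,\\
\lambda H_{u-v}&=\bigcup_{i=N-a}^{N-1}(i+H_{-u})\cup\bigcup_{i=N-a-1}^{N-1}(i+H_{v-u}).
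\end{aligned}$$
For every term $i+H_{s'}$ in the formula for $\lambda H_s$, there is a digit $i'$ with $Ms=s'+(i-i')v$. Reflecting the digits gives the same property for $-s$. Starting from $y\in H_v$ and iterating, we obtain digit sequences $z,z'$ with $\langle z\rangle=y$ and $\pi(z)-\pi(z')=v$.

*Step 2: each fibre $F_y=T\cap\ell^{-1}(y)$, $0\le y\le\eta$, is connected.* We have $F_y=\bigcup_if_i(F_{\lambda y-i})$, where $i$ runs over the consecutive digits with $\lambda y-i\in[0,\eta]$. If $i$ and $i+1$ both occur, then $\lambda y-i\in[1,\eta]$, and by Step 1 the two pieces meet.

By induction on $n$, any two points of $F_y$ are joined by a finite chain in $F_y$ whose consecutive points share a cell of level $n$. Since $F_y$ is compact, it is connected. So it is a segment or a point.

*Step 3: the fibres vary continuously.* For the relation (3) we have $\pi(\kappa)=v$. So an address $w\,i\,0^\infty$ with $i>0$ can be replaced by $w\,(i-1)\,\kappa$, and symmetrically for addresses ending in $(N-1)^\infty$. Thus every point $p$ other than $\pi(0^\infty)$ and $\pi((N-1)^\infty)$ has an address $z$ with neither of these tails.

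For such an address, each $\ell(T_{z|n})$ is a neighbourhood of $\ell(p)$. The same holds at the two excluded points, relative to $[0,\eta]$. So $\ell:T\to[0,\eta]$ is open. Together with compactness, this shows that the endpoints $g_-(y)\le g_+(y)$ of $F_y$ depend continuously on $y$.

Hence $T$ is the region between two continuous graphs, and is contractible. Its interior components lie over the maximal open intervals on which $g_-<g_+$, and their closures are disks. ∎

**Part (d).** Let $P=x^2-ax+N$ and $\nu\ge1$, with the notation of Section 4. Recall that $T$ is the closure of its interior and that its $\Lambda$-translates tile the plane [ALT, Section 2]. Put $u=(a-1-M)v$. We claim that
$$T\cap\Lambda\subset\{ku:0\le k\le J\}.\tag{6}$$

Let $\pi(z)\in\Lambda$. By induction, $\pi(\sigma^nz)=x_n(a-M)v-x_{n+1}v$ for a bounded integer sequence $x$ satisfying
$$x_{n+2}-ax_{n+1}+Nx_n=z_{n+1}.$$
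The operator on the left is $(\lambda-\sigma)(\mu-\sigma)$, which has a positive inverse on bounded sequences. Since $(\lambda-1)(\mu-1)=c$, we get $0\le cx_n\le N-1$.

For $\delta_n=x_{n+1}-x_n$ it follows that
$$|\delta_{n+1}-N\delta_n|=|z_{n+1}-cx_{n+1}|\le N-1.$$
If some $\delta_n$ were nonzero, all later ones would be nonzero with the same sign, contradicting boundedness. So $x$ is constant, which proves (6).

For large $n$, the set $S=M^nT$ contains a disk as large as we wish. It is a union of tiles $T+t$, with $t$ in a finite set $D\subset\Lambda$. So $D$ contains $J$ consecutive terms of a progression with difference $u$. Continuing the progression until it leaves $D$, we find $t\in\Lambda\setminus D$ with $t-u,\dots,t-Ju\in D$.

By (6), every tile containing the point $t$, other than $T+t$, lies in $S$. So there is an open disk $V$ centred at $t$ with
$$V\setminus(T+t)\subset\operatorname{int}S.$$

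Let $V'$ be the concentric closed disk of half the radius. Choose $k$ with $t+M^{-k}T\subset\operatorname{int}V'$, and put $p=t+\pi(0^k\gamma)$. Let $\Delta=V'\cap\{\ell\le\ell(p)\}$. By Lemma 6, the part of $T+t$ where $\ell\le\ell(p)$ lies in $t+M^{-k}T$, and $\partial\Delta$ meets $T+t$ only in $p$.

Hence the arc $\partial\Delta\setminus\{p\}$ lies in one component $O$ of $\operatorname{int}S$, and $\partial\Delta\subset\overline O$. Since $t\in\operatorname{int}\Delta$, the curve $\partial\Delta$ surrounds interior points of $T+t$, and these are not in $S$. So $\overline O$ is not simply connected. The required component is $M^{-n}O$. ∎

## 6. Proof of Theorem 3

For $d=3$ the tile $T$ is always connected [AG]. Write $P=x^3-ax^2+bx\pm N$. We may assume $a\ge0$, and that $P(0)=-N$ if $a=0$. If $P(G)<0$, there is a root greater than $G$ and hence a cut point. So assume
$$P(G)/G=h-(a-m)G+b+P(0)/G\ge0.\tag{7}$$
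For odd $N$ we have $G=h$. For even $N$ we have $G=m+\theta$ and $N/G=2\theta$, with $m/(m+1)<\theta<1$.

A relation with $N\ge3$ and $e_1=-m$ is good if $(e_2,e_3,e_4)\succ(1-h,-m,1-h)$. Below, when we list the coefficients $e_1,e_2,\dots$ of $P^*X$, all later coefficients repeat listed ones up to sign.

### Part (a), $P(0)=N$

From $P(\pm1)>0$ we get $a-N\le b\le N-a-2$, so $1\le a\le N-1$. We use two series:

* $X_1=1/(1+t^3)$ gives $-a,\ b,\ N-1$. This is always a relation.
* $X_2=1/(1-t)$ gives $1-a,\ 1-a+b,\ 1-a+b+N$. This is a relation if $b\le a-2$.

If $a<m$, then $X_1$ gives a good relation. If $a=m$, use $X_2$ when $b<0$, and $X_1$ when $b\ge0$ (which forces $h\ge2$). If $a\ge m+2$, then $b\le h-4$, contradicting (7).

Let $a=m+1$. Then $h\ge2$, and (7) gives $m-h\le b\le h-3$. If $b>m-h$, use $X_2$. If $b=m-h$, then $X=(1+t+t^2)/(1-t^2)$ gives the good relation with coefficients
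$$-m,\quad1-h,\quad-1,\quad2m+1-h,\quad N-1.$$

### Part (a), $P(0)=-N$

From $P(\pm1)<0$ we get $-N-a\le b\le N+a-2$. With $r=a-m$, condition (7) reads
$$b\ge(r-1)h+2\quad(N\text{ odd}),\qquad b\ge(r-1)m+(r+2)\theta\quad(N\text{ even}).\tag{8}$$
This excludes $r\ge4$. The case $r=3$ is the family $P_k$.

If $N=2$ and $a\ge1$, only $x^3-x^2+x-2$ and $x^3-2x^2+2x-2$ remain, and Theorem 2 covers them. So assume $N\ge3$ or $a=0$. Then (8) gives the following bounds:

* if $b\le-N$, then $r\le-2$;
* if $r=0$, then $b\ge2-h$;
* if $r=1$, then $b\ge m-h+3$;
* if $r=2$, then $b\ge2m-h+4$, unless $(N,b)=(4,5)$.

With these bounds, each row of the following table is a good relation.

| Case | $X$ | $e_1,e_2,\dots$ |
|---|---|---|
| $b\le-N$ | $\frac1{1+t}$ | $-1-a,\ \ 1+a+b,\ \ -1-a-b-N$ |
| $r\le0$, $-N<b<N$ | $\frac1{1-t^3}$ | $-a,\ \ b,\ \ 1-N$ |
| $r\le0$, $b\ge N$; or $r=1$ | $\frac{1+t}{1-t^4}$ | $1-a,\ \ b-a,\ \ b-N,\ \ 1-N$ |
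| $r=2$, $2m-h+4\le b\le N+1$ | $\frac{(1+t)^2}{1+t^3}$ | $-m,\ \ b-2m-3,\ \ 2b-m-3-N,\ \ b+m-2N,\ \ 2m+3-b-N$ |
| $r=2$, $b\ge N+2$ | $\frac{1+2t+2t^2+t^3}{1+t^5}$ | $-m,\ \ b-2m-2,\ \ 2b-2m-3-N,\ \ 2b-m-2-2N,\ \ b-2N-1,\ \ -h$ |
| $r=2$, $(N,b)=(4,5)$ | $\frac{1+2t+2t^2+t^3}{1+t^4}$ | $-2,-1,-1,-3,-1,-3$ |

This proves (a).

### Part (b)

Let $P=P_k$ and $N\ge1500$. By (8), condition (7) is equivalent to $k\le k_0$, which we now assume.

We have $P(m)<0\le P(G)$, so $P=(x-\lambda)R(x)$ with $m<\lambda\le G$. The monic quadratic $R$ satisfies $1<R(0)<3$ and $R(\pm1)>0$. Its roots therefore have moduli in $(1,3)$. This proves the last assertion of (b).

Put $x_j=0$ for $j<0$ and $\delta_j=x_j-x_{j-1}$. The coefficients of $P^*X$ are
$$e_j=\delta_j-(m+2)\delta_{j-1}+N\delta_{j-2}-kx_{j-2}.\tag{9}$$

**No cut point if $k<N/4$.** Choose $n\ge1$ maximal with $k(2n+2)\le N-1$. Then $k(2n+1)\ge N/2$. Take
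$$x=(1,3,\dots,2n+1,2n+2,2n+2,\dots).$$
By (9), $e_1=-m$ and $1-h<e_2<0$. For $3\le j\le n+1$ we have $e_j=\delta_j+2h-4-k(2j-3)$. The remaining values are
$$2N-m-2-k(2n+1),\qquad N-k(2n+2),\qquad-k(2n+2).$$
All of these have modulus at most $N-1$, so the relation is good.

**No cut point if $N/3\le k\le k_0-2$.** Take $X=1+(3t+3t^2+2t^3-2t^5)/(1+t^5)$. The coefficients are
$$-m,\ \ N-2m-4-k,\ \ 2N-1-3k,\ \ m-3k,\ \ 2m+2-N-2k,\ \ 3-2h,\ \ m+2+2k-2N,\ \ 3k+1-N.$$
All have modulus at most $N-1$. Also $e_2\ge1-h$ and $e_3>0$, so the relation is good.

**A cut point in the remaining cases.** Let $N/4\le k<N/3$ or $k\in\{k_0-1,k_0\}$.

*Claim.* Let $e_0\ge1,e_1,e_2,\dots$ be integers of modulus at most $N-1$ with $\sum_{j\ge0}e_jM^{-j}v=0$. Then $e_0=1$ and $(-e_1,-e_2)\succ(m,h-1)$.

Define integers $x_j$ by $\sum e_jt^j=P^*X$. By induction,
$$x_nv+x_{n-1}(M-a)v+x_{n-2}(M^2-aM+b)v=\sum_{j\le n}e_jM^{n-j}v=-\sum_{j>n}e_jM^{n-j}v.$$
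So $H=\max|x_j|$ is finite. We first show that $H\le3$.

Suppose $k\in\{k_0-1,k_0\}$. By (9), the numbers $y_j=x_{j+2}-2x_{j+1}+2x_j$ satisfy $|y_j|\le2+20H/N$. The identity $2y_j+2y_{j+1}+y_{j+2}=4x_j+x_{j+4}$ gives $3H\le10+100H/N$. So $H\le3$.

Suppose $N/4\le k<N/3$. Put $\beta=3-2k/N\in[7/3,5/2]$ and $y_j=x_{j+2}-\beta x_{j+1}+2x_j$. By (9), $|y_j|\le2+12H/N$. We have
$$30y_j+36y_{j+1}+30y_{j+2}+17y_{j+3}+6y_{j+4}=60x_j+\sum_{i=1}^6\alpha_ix_{j+i},$$
where $(\alpha_i)=(72-30\beta,\ 90-36\beta,\ 70-30\beta,\ 42-17\beta,\ 17-6\beta,\ 6)$. The sum $\sum|\alpha_i|$ is convex in $\beta$ and at most $58/3$ at both endpoints. So $\frac{122}3H\le119(2+12H/N)$, which gives $H\le5$ and $|y_j|\le2.04$.

Consecutive terms $x,x',x''$ therefore satisfy $-5\le x''\le\beta x'-2x+2.04$. This excludes the following pairs in turn.

1. $x\ge-2$, $x'\le-5$. Here $x''<-5$.
2. $x\ge1$, $x'\le-2$. If $x'\le-3$, then $x''<-5$. If $x'=-2$, the next pair is of type 1.
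3. $x\ge2$, $x'\le-1$. The new case is $x'=-1$, and the next pair is of type 1.
4. $x\ge3$, $x'\le1$. If $x'=1$, the next pair is of type 2. If $x'=0$, then $x''\le-4$ and the following term is below $-5$.
5. $x\ge4$, $x'\le3$. If $x'=3$ or $x'=2$, the next pair is of type 4 or type 3, respectively.

So if one term is at least $4$, then all later terms are. Since $P^*(1)=-k$, the long averages of $e_j$ then have upper limit at most $-4k\le-N$, which is impossible. Applying the same argument to $-x$ gives $H\le3$.

In both ranges, the inequality $e_1=x_1-(m+3)x_0\ge1-N$ now forces $e_0=x_0=1$. Then $e_1\le-m$, with equality only if $x_1=3$. Suppose $x_1=3$.

* If $k\ge k_0-1$, then (9) gives $e_2\le N-2m-4-k\le-h$, as required.
* If $N/4\le k<N/3$, then $y_0\ge-2.04$ gives $x_2=3$. Next, $e_3=x_3-3+2N-3k\le N-1$ gives $x_3\le1$. This is an excluded pair of type 4.

This proves the claim.

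We finish with a lexicographic splitting, as in [ALT]. Suppose $z\preceq\gamma\preceq z'$, $z\ne z'$ and $\pi(z)=\pi(z')$. Let $z,z'$ first differ at place $n$, and apply the claim to $e_j=z'_{n+j}-z_{n+j}$.

Since $e_0=1$, either $z$ or $z'$ begins with $\gamma|n$. Accordingly $\sigma^nz\preceq\gamma$ or $\sigma^n\overline{z'}\preceq\gamma$. But both of these sequences dominate $(-e_1,-e_2,\dots)$ term by term. By the claim both are greater than $\gamma$, a contradiction.

Thus $\pi(\gamma)$ has a unique address, and the compact sets $\pi\{z\preceq\gamma\}$ and $\pi\{z\succeq\gamma\}$ meet only in $\pi(\gamma)$. They cover $T$, and each contains other points. So $\pi(\gamma)$ is a cut point. ∎
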